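# Page-Wootters circuits that violate causal inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** History states with several quantum clocks describe indefinite causal order from the viewpoint of each participating agent. Baumann, Krumm, Allard Guérin and Brukner gave postulates for such states and showed that they accommodate coherent control of fixed orders. They left open which other processes are possible, and whether causal inequalities can be violated. We derive a necessary and sufficient criterion for a pure process to have a history state, and show that clocks with eight readings always suffice. The criterion holds for every pure process with quantum control of causal order, including dynamical control. It also holds for a four-agent process that wins a causal game with certainty, although causal strategies win with probability at most 3/4. With three agents no such perfect violation exists. In particular, neither the Lugano process nor its time reverse has a history state.

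## I. Introduction

If gravity is quantum, the order of events may be indefinite. The process matrix formalism [1] describes this possibility operationally, and it contains processes that violate causal inequalities. Demanding reversibility [2] does not remove them, as the tripartite Lugano process shows [2,3]. One may hope for a stronger restriction from the Page-Wootters formalism [4], in which time is read from quantum clocks and every agent must find a sensible evolution relative to their own clock [5].

Baumann, Krumm, Allard Guérin and Brukner [6] turned this idea into postulates for history states with one discrete clock per agent. They constructed such states for coherent control of fixed causal orders, setting aside the case in which an agent influences the order of the others. They also excluded two particular implementations of the time-reversed Lugano process. The status of that process remained open, as did the prospect that the postulates forbid all violations of causal inequalities.

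Related questions have since been answered in other settings. Quantum circuits with quantum control of causal order (QC-QCs) include dynamical orders and produce only causal correlations [7,8]. They are exactly what closed laboratories can implement in a classical spacetime [9]. On time-delocalized subsystems, by contrast, all pure tripartite processes can be realized [10]. Changes of temporal perspective are studied further in Refs. [11,12]. To our knowledge, the processes allowed by the postulates of Ref. [6] have not been determined, and none beyond quantum control has been found (see the review [13]).

Here we determine them, for any number of agents and with the postulates unchanged. The resulting class strictly contains the pure QC-QCs. It excludes the Lugano process, yet it contains the natural generalization of that process to four or more agents. The postulates therefore allow maximal violations of causal inequalities.

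Sections II and III fix the setting. Section IV derives the criterion, and Section V applies it to quantum control, to a noncausal election and to the Lugano process. We conclude in Section VI. The Appendix constructs the history states.

## II. Pure processes and causal correlations

The agents are labeled by $[N]=\{1,\dots,N\}$, and we write $K+i$ for $K\cup\{i\}$. All Hilbert spaces are finite dimensional. Agent $i$ applies a unitary $U_i$ to a tensor factor $\mathcal H_i$ of the main system $\mathcal H_S$ and to an ancilla $\mathcal H_{i'}$ of arbitrary dimension. The factors of different agents may overlap. The ancillas together form $\mathcal H_{S'}$.

We work with operator-valued functions of $U=(U_1,\dots,U_N)$. Equations between them hold for all $U$ and all ancilla dimensions, and identity factors are suppressed. A function is *free of* $i$ if it does not depend on $U_i$ and acts as the identity on $\mathcal H_{i'}$. It is *linear in* $i$ if it equals $\sum_{\alpha\beta}F^{\alpha\beta}\langle\alpha|U_i|\beta\rangle$, where the $F^{\alpha\beta}$ are free of $i$ and $\alpha,\beta$ label a basis of $\mathcal H_i$. A function that is free of all agents is *constant*.

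A *pure process* is a unitary-valued function $\mathcal G$ on $\mathcal H_S\otimes\mathcal H_{S'}$ that is linear in every agent [2]. We use two known facts.

**P.1** For each $i$ one can write $\mathcal G=\Phi_i(U_i\otimes 1)\Pi_i$, with unitaries $\Phi_i,\Pi_i$ that are free of $i$ [14].

**P.2** A pure process with two agents is a direct sum of causally ordered processes, and so produces only causal correlations [15,16].

To produce correlations, one fixes an input $\psi\in\mathcal H_S\otimes\mathcal H_{S'}$. Agent $i$ chooses $U_i$ according to a setting $s_i$ and obtains an outcome $a_i$ by a projective measurement of their ancilla. The correlation is *causal* if it is a mixture of deterministic strategies of the following kind [17]. The agents are called one at a time, earlier settings determine who is called next, and each outcome depends only on the agent's own setting and earlier ones.

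## III. History states with several clocks

Clock $i$ has readings $0,\dots,T_i$, and its agent has a time of action $t_i^*$. A history state has the form

$$
|\Psi\rangle\rangle=\sum_{\mathbf t}|\mathbf t\rangle\otimes M_{\mathbf t}(U)\,\psi ,\qquad \mathbf t=(t_1,\dots,t_N).
$$

As in Ref. [6], the postulates must hold for every initial state of the ancillas. They can therefore be written as operator identities.

**S** One has $M_{\mathbf 0}=M_{\mathbf 1}=1$ and $M_{\mathbf T-\mathbf 1}=M_{\mathbf T}=\mathcal G$. Moreover, $M_{\mathbf t}=0$ if some but not all clocks show their initial reading, and likewise for the final reading.

**N** At time $t$, agent $i$ sees the state $J_i(t)\psi$, where

$$
J_i(t)=\sum_{\mathbf t:\,t_i=t}|\mathbf t_{\setminus i}\rangle\otimes n^i_{\mathbf t}M_{\mathbf t}.
$$

The normalization operators $n^i_{\mathbf t}$ on $\mathcal H_S$ are constant, positive and invertible. They equal $1$ for $t_i\in\{0,1,T_i-1,T_i\}$.

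**U** There are unitaries with $J_i(t)=\mathcal U_i(t,t-1)J_i(t-1)$. They are free of $i$ for $t\neq t_i^*$. At the time of action, $\mathcal U_i(t_i^*,t_i^*-1)=U_i\otimes R_i$, with $R_i$ independent of $U_i$.

These are Postulates S.1–2, N.1–3 and U.1–3 of Ref. [6]. We call a pure process *realizable* if it has such a history state. The agents who have acted at a reading $\mathbf t$ form the set $K(\mathbf t)=\{i:t_i\ge t_i^*\}$.

## IV. Which processes have a history state

### A. Cuts and steps

Fix a pure process $\mathcal G$. Consider a function $m:\mathcal H_S\otimes\mathcal H_{S'}\to\mathcal R\otimes\mathcal H_{S'}$ with some target space $\mathcal R$. We call $m$ a *cut at* $K\subseteq[N]$ if

- $m$ is linear in the agents in $K$ and free of the others, and
- $m\mathcal G^\dagger$ is free of every agent in $K$.

A cut can thus be reached from the past using only the operations in $K$, and from the future using only the remaining ones. We call $m^\dagger m$ its *weight*.

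For two cuts at $K$, the product $m'm^\dagger=(m'\mathcal G^\dagger)(m\mathcal G^\dagger)^\dagger$ is constant. Indeed, the left side is free of the agents outside $K$, and the right side is free of those inside. For $\mathcal R=\mathbb C$ this product defines an inner product. Stacking an orthonormal family gives a co-isometry, so such a family has at most $\dim\mathcal H_S$ members.

Stacking an orthonormal basis gives a cut $C_K$ with $C_KC_K^\dagger=1$. Every cut at $K$ equals $LC_K$ for a constant $L$. Hence

$$
\mathcal B_K=\{C_K^\dagger\rho\, C_K:\ \rho\text{ constant}\}
$$

is a matrix algebra under pointwise multiplication, possibly zero. Its positive elements are exactly the weights of cuts at $K$. It contains their support projections, which we denote by $\operatorname{supp}$.

A *step* of agent $i$ at $K\not\ni i$ is a cut $e$ at $K$, with $\mathcal H_i$ a factor of its target, such that $U_ie$ is a cut at $K+i$. Its weight lies in $\mathcal B_K\cap\mathcal B_{K+i}$. Conversely, *every positive $y\in\mathcal B_K\cap\mathcal B_{K+i}$ is the weight of a step with target $\mathcal H_S$.*

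To see this for $y\ne0$, write $\operatorname{supp}y=c^\dagger c=c'^\dagger c'$ with co-isometric cuts $c$ at $K$ and $c'$ at $K+i$. The unitary

$$
\Theta=c'c^\dagger=(c'\mathcal G^\dagger)(c\,\mathcal G^\dagger)^\dagger
$$

is linear in $i$ and free of all other agents. By P.1, $\Theta=V'(U_i\otimes1)V$ with constant unitaries $V,V'$.

Now write $y=c^\dagger\rho c=c'^\dagger\rho'c'$ with constant $\rho,\rho'$. Then $\rho=\Theta^\dagger\rho'\Theta$ for all $U_i$, which forces $V\rho V^\dagger=1\otimes\sigma$. The cut $e=(1\otimes\sqrt\sigma)Vc$ has weight $y$, and $U_ie=(1\otimes\sqrt\sigma)V'^\dagger c'$ is a cut at $K+i$. The target of $e$ has dimension at most $\dim\mathcal H_S$, so it embeds in $\mathcal H_S$ with the factor $\mathcal H_i$ preserved.

### B. The criterion

**Result 1.** *A pure process is realizable if and only if there are projections $q_K\in\mathcal B_K$, $K\subseteq[N]$, such that the following two conditions hold for every agent $i$.*

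**C.1** *There are positive $x^i_K\in\mathcal B_K$ with $\operatorname{supp}x^i_K=q_K$ and*

$$
\sum_{K\not\ni i}x^i_K=\sum_{K\ni i}x^i_K=1 .
$$

**C.2** *For $K\not\ni i$ there are positive $y^{i,\pm}_K\in\mathcal B_K\cap\mathcal B_{K+i}$ with*

$$
\sum_{K\not\ni i}y_K^{i,\pm}=1,\qquad \operatorname{supp}y^{i,-}_K\le q_K,\qquad \operatorname{supp}y^{i,+}_K\le q_{K+i}.
$$

*In that case one can take $T_i=7$ and $t_i^*=4$ for all agents.*

The criterion makes no reference to clocks. It says that the agents must agree on which branches exist, while they may disagree on the weights of those branches.

We prove necessity here and sufficiency in the Appendix. By U, each $J_i(t)$ is an isometry. It is free of $i$ for $t<t_i^*$ and linear in $i$ for $t\ge t_i^*$. Evolving backwards from $J_i(T_i)=|\mathbf T_{\setminus i}\rangle\otimes\mathcal G$ shows that $J_i(t)\mathcal G^\dagger$ is free of $i$ for $t\ge t_i^*$. For every $i$ we have

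$$
M_{\mathbf t}=(n^i_{\mathbf t})^{-1}\langle\mathbf t_{\setminus i}|J_i(t_i).
$$

Hence *$M_{\mathbf t}$ is a cut at $K(\mathbf t)$.*

Let $q_K$ be the support of $\sum_{K(\mathbf t)=K}M_{\mathbf t}^\dagger M_{\mathbf t}$, and put $w^i_{\mathbf t}=M_{\mathbf t}^\dagger(n^i_{\mathbf t})^2M_{\mathbf t}$. For fixed $t_i$, the $w^i_{\mathbf t}$ sum to $1$. Average this identity over $t_i<t_i^*$, and separately over $t_i\ge t_i^*$, and group the terms by $K(\mathbf t)$. This gives C.1. The supports are the $q_K$ because the $n^i_{\mathbf t}$ are invertible.

For $t_i=t_i^*-1$, set $e=n^i_{\mathbf t}M_{\mathbf t}$. Then $U_ie\,\mathcal G^\dagger$ is a clock component of $R_i^\dagger J_i(t_i^*)\mathcal G^\dagger$, so it is free of $i$. Thus $e$ is a step at $K(\mathbf t)$.

For $t_i=t_i^*$, set $e=U_i^\dagger n^i_{\mathbf t}M_{\mathbf t}$. This is a clock component of $R_iJ_i(t_i^*-1)$, so it is free of $i$ and is a step at $K(\mathbf t)\setminus\{i\}$. Grouping the $w^i_{\mathbf t}$ at these two times gives $y^{i,-}_K$ and $y^{i,+}_K$, and hence C.2.

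### C. Time reversal and products

The time reverse of $\mathcal G$ is the pure process $\mathcal G^{\rm rev}(U)=\mathcal G(U^\dagger)^\dagger$. If $m$ is a cut of $\mathcal G$ at $K$, then $(m\mathcal G^\dagger)(U^\dagger)$ is a cut of $\mathcal G^{\rm rev}$ at the complement of $K$. The induced map on weights exchanges the two sums in C.1 and the two signs in C.2. *Realizability is therefore invariant under time reversal.*

*It is also preserved by tensor products* of processes with disjoint sets of agents $I_1,I_2$. Cuts $m_1$ at $K\subseteq I_1$ and $m_2$ at $L\subseteq I_2$ give cuts $m_1\otimes1$ at $K$ and $\mathcal G_1\otimes m_2$ at $I_1\cup L$. Keep the projections and weights of both processes on these sets. They agree at $I_1$, because the projections obtained above equal $1$ at the empty set and at the full set. Condition C.2 is inherited.

For $i\in I_1$, the first sum in C.1 is also inherited. Replace the second by its average with both sums of one agent in $I_2$, which supplies the missing supports. Agents in $I_2$ are treated symmetrically.

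## V. Causal and noncausal Page-Wootters circuits

### A. Quantum control of causal order

In the purified form of Ref. [7], a QC-QC for $\mathcal G$ consists of amplitudes $e_{K,j}$. These describe the system sent to agent $j$, together with a memory, after the agents in $K$ have acted. They obey

$$
\bigoplus_{j\notin K}e_{K,j}=V_K\bigoplus_{i\in K}U_i\,e_{K\setminus\{i\},i}. \tag{1}
$$

Each $V_K$ is a constant partial isometry whose initial space contains all states that reach it. For $K=\emptyset$ the sum on the right is replaced by $1$. For $K=[N]$ the left side is $\mathcal G$, up to a fixed discarded state. The order of the agents may depend on their operations.

**Result 2.** *Every pure process that is a QC-QC is realizable.*

By Eq. (1), $e_{K,j}$ is linear in the agents in $K$ and free of the others. Let $h_K$ denote the direct sum on the right. We show by downward induction that $h_K\mathcal G^\dagger$ is free of the agents in $K$.

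For $K=[N]$ it is constant. If the claim holds at every $K+j$, it holds for the components $U_je_{K,j}$ of $h_{K+j}$. Then each $e_{K,j}\mathcal G^\dagger$ is free of the agents in $K$, and applying $V_K^\dagger$ to Eq. (1) completes the induction.

The $e_{K,j}$ are therefore steps. Their weights $y^j_K$ satisfy the conservation law

$$
\nu_K:=\sum_{i\in K}y^i_{K\setminus\{i\}}=\sum_{j\notin K}y^j_K , \tag{2}
$$

with empty sums replaced by $1$. This is the QC-QC condition of Ref. [7], expressed through cuts. It describes a unit flow along the edges $K\to K+j$.

Let $\mathcal D$ be a family of sets that is closed under taking subsets, contains $\emptyset$ and omits $[N]$. Summing Eq. (2) over $\mathcal D$ shows that the edges leaving $\mathcal D$ have total weight $1$. The choice $\mathcal D=\{K\not\ni i\}$ gives C.2, with $y^{i,\pm}_K=y^i_K$ and $q_K=\operatorname{supp}\nu_K$.

For C.1, average over the families $\{K\not\ni i:|K|\le r\}$ with $0\le r<N$. Do the same for the complements of $\{K\ni i:|K|\ge r\}$ with $1\le r\le N$. The two averages give C.1 with

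$$
x^i_K=\frac1N\begin{cases}\nu_K+(N-1-|K|)\,y^i_K,& i\notin K,\\[2pt] \nu_K+(|K|-1)\,y^i_{K\setminus\{i\}},& i\in K.\end{cases}
$$

### B. An election without causal order

The criterion does not require the conservation law (2). We now use this freedom.

Let $N\ge3$, and let every agent vote for one of the others. Thus $\mathcal H_i$ has the basis $|v_i\rangle$ with $v_i\in[N]\setminus\{i\}$, and $\mathcal H_S=\bigotimes_i\mathcal H_i$. For a ballot $\mathbf v$, set $\omega_l(\mathbf v)=1$ if all other agents vote for $l$, and $\omega_l(\mathbf v)=0$ otherwise. With $X_i$ a cyclic shift of the basis of $\mathcal H_i$, define

$$
\mathcal E_N=\sum_{\mathbf v}|\mathbf v\rangle\langle\mathbf v|\,\bigotimes_i U_iX_i^{\omega_i(\mathbf v)} .
$$

Each agent learns whether they are elected before casting their own vote. For $N=3$ this is the Lugano process, whose reading as an election appears in Ref. [18]. For general $N$, the rule is the selection rule of Tselentis and Baumeler [19] on the complete graph, without abstentions.

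Any two different ballots satisfy

$$
v_j\ne v_j'\quad\text{and}\quad\omega_j(\mathbf v)=\omega_j(\mathbf v')\qquad\text{for some }j. \tag{3}
$$

This is clear if they have the same result. If one elects $l$ and the other elects nobody, take an agent $j\ne l$ who does not vote for $l$ in the latter. If they elect different agents, take any third agent. By Eq. (3), different rows $\langle\mathbf v|\mathcal E_N$ are orthogonal. Each row is a co-isometry, so $\mathcal E_N$ is a pure process.

Now consider the following game. A candidate $l$ is drawn uniformly. All other agents receive the setting $l$, while agent $l$ receives a uniformly random element of $[N]\setminus\{l\}$. The agents win if $l$ outputs $1$ and all others output $0$.

In a deterministic causal strategy some agent $j$ is first. Given the setting $k$, this agent cannot distinguish candidate $k$ from candidate $j$. The two events have probabilities $1/N$ and $1/[N(N-1)]$, and they require different answers. Summing the smaller probability over $k$ gives the causal inequality

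$$
p_{\rm win}\le1-\frac1N . \tag{4}
$$

The process $\mathcal E_N$ wins with certainty. The input is a fixed product of basis states. Each agent swaps the incoming system into their ancilla, sends out $|s_i\rangle$, and reports whether the incoming state was shifted. This gives $a_i=\omega_i(\mathbf s)$.

**Result 3.** *For every $N\ge4$ the process $\mathcal E_N$ is realizable. In particular, a four-agent history state attains $p_{\rm win}=1$, against the causal bound $3/4$.*

We first find cuts. For a set $\Omega$ of ballots, let $P_\Omega$ be the corresponding projector and write $[\Omega]=\mathcal E_N^\dagger P_\Omega\mathcal E_N$. Call $\Omega$ *settled by* $K$ if changing votes outside $K$, starting from a ballot in $\Omega$, neither leaves $\Omega$ nor changes any $\omega_j$ with $j\in K$. We claim that then $[\Omega]\in\mathcal B_K$.

It suffices to treat a set $\Omega$ obtained by fixing the votes $v_K$. Consider the co-isometry

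$$
m=\bigotimes_{j\in K}\langle v_j|U_jX_j^{\omega_j},
$$

which acts as the identity on the remaining factors. For $\mathbf v'\in\Omega$ we have

$$
m\mathcal E_N^\dagger|\mathbf v'\rangle=\bigotimes_{j\notin K}X_j^{-\omega_j(\mathbf v')}U_j^\dagger|v_j'\rangle ,
$$

which is free of the agents in $K$. For $\mathbf v'\notin\Omega$, apply Eq. (3) to $\mathbf v'$ and the ballot of $\Omega$ that agrees with it outside $K$. The resulting $j$ lies in $K$, so $m\mathcal E_N^\dagger|\mathbf v'\rangle=0$. Thus $m$ is a cut. The projection $\mathcal E_Nm^\dagger m\mathcal E_N^\dagger$ lies below $P_\Omega$ and has the same rank, so $m^\dagger m=[\Omega]$.

Next we choose the sets. For $l\ne i$, let $\Omega_{li}$ contain the ballots in which everybody except possibly $l$ and $i$ votes for $l$. Let $\Omega_i$ be the complement of $\bigcup_{l\ne i}\Omega_{li}$. Write $K_i=[N]\setminus\{i\}$ and $K_{li}=[N]\setminus\{l,i\}$.

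Since $N\ge4$, any three agents leave out a fourth, who cannot vote for two candidates. This has three consequences.

1. For fixed $i$ the sets $\Omega_{li}$ are disjoint. Together with $\Omega_i$ they partition the ballots.
2. The set $\Omega_{li}$ is disjoint from every $\Omega_{kl}$. Hence $\Omega_{li}\subseteq\Omega_l$ and $\Omega_{li}\cap\Omega_{il}=\emptyset$.
3. On $\Omega_{li}$ only $l$ can be elected. Hence $\Omega_{li}$ is settled by $K_{li}$ and by $K_l=K_{li}+i$.

On $\Omega_i$ only $i$ can be elected, and membership in $\Omega_i$ does not depend on $v_i$. So $\Omega_i$ is settled by $K_i$. Every set of ballots is settled by $[N]$.

We can now verify the criterion. All operators not listed are zero. Put

$$
q_\emptyset=q_{[N]}=1,\qquad q_{K_i}=[\Omega_i],\qquad q_{K_{li}}=[\Omega_{li}]+[\Omega_{il}].
$$

By items 1–3, condition C.2 holds with

$$
y^{i,\pm}_{K_i}=[\Omega_i],\qquad y^{i,\pm}_{K_{li}}=[\Omega_{li}].
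$$

For C.1 let $\epsilon=1/N^2$. On the sets that omit $i$, take

$$
x^i_\emptyset=\tfrac12,\qquad x^i_{K_{li}}=\tfrac12[\Omega_{li}]+\epsilon[\Omega_{il}],\qquad x^i_{K_i}=\tfrac12[\Omega_i]-\epsilon\sum_{l\ne i}[\Omega_{il}].
$$

These sum to $1$. They have the required supports because $\Omega_{il}\subseteq\Omega_i$ and $(N-1)\epsilon<1/2$. On the sets that contain $i$, take

$$
x^i_K=\epsilon q_K\quad(K\ne[N]),\qquad x^i_{[N]}=1-\epsilon\sum_{K\ni i,\ K\ne[N]}q_K .
$$

The last sum has at most $\binom N2$ nonzero terms, all in $\mathcal B_{[N]}$, so $x^i_{[N]}\ge1/2$. This proves Result 3.

At their own time of action, each agent is either last or followed only by the one possible winner. Every agent thus has an ordered account of the election, although no agent can be first. Since QC-QCs obey causal inequalities [7,8], $\mathcal E_N$ is not a QC-QC.

The gap can be made arbitrarily large. By Section IV C, $\mathcal E_4^{\otimes r}$ is realizable, and it wins $r$ independent games with certainty. To bound a deterministic causal strategy, reveal all settings of a game when its first agent is called. Given the games revealed so far, the first agent of the next game errs with probability at least $1/4$. Causal strategies therefore win all $r$ games with probability at most $(3/4)^r$.

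### C. The Lugano process

The fourth agent was essential above, and no other construction can do without it.

**Result 4.** *Every deterministic correlation produced by a realizable process with three agents is causal. No pure process that reproduces the Lugano correlation is realizable, and neither is its time reverse.*

We begin with an observation valid for any $N$. Suppose the outcomes are deterministic, and let $m$ be a cut at $K$.

**D** *If $m\psi\ne0$ for some settings $s_K$, then these settings determine the outcomes $a_K$.*

Indeed, $m\psi=(m\mathcal G^\dagger)\mathcal G\psi$, and the first factor acts trivially on the ancillas in $K$. Hence $m\psi$ carries the same definite records $a_K$ as $\mathcal G\psi$. But $m\psi$ does not depend on the other settings.

Now let $N=3$. Suppose first that some cut $m$ at a singleton $\{j\}$ has $m\psi\neq0$ for some setting $s_j$. With $\ell=m\mathcal G^\dagger$, fact P.1 gives $m=\ell\,\Phi_j(U_j\otimes1)\Pi_j$. For a constant unitary $V$ on $\mathcal H_j$, the function $m_V(U_j)=m(VU_j)$ is again a cut at $\{j\}$, because $m_V\mathcal G^\dagger=\ell\,\Phi_j(V\otimes1)\Phi_j^\dagger$ is free of $j$.

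For any other setting $s_j'$, expand $U_j(s_j)U_j(s_j')^\dagger=\sum_\alpha V_\alpha\otimes W_\alpha$, with unitary $V_\alpha$ and with $W_\alpha$ acting on the ancilla. Then

$$
m(s_j)\psi=\sum_\alpha W_\alpha\, m_{V_\alpha}(s_j')\psi ,
$$

so some cut at $\{j\}$ is nonzero on $\psi$ at $s_j'$ as well. By D, the outcome $a_j$ depends only on $s_j$. For each $s_j$, absorb the ancilla of $j$ into the main system. The other two agents then share a pure bipartite process, so the whole correlation is causal by P.2.

In the remaining case, every cut at a singleton annihilates $\psi$ for all settings. Each $y^{i,-}_K$ with $|K|\le1$ is the weight of such a cut, either at $K$ or at $K+i$. Condition C.2 then gives $y^{i,-}_{K_i}\psi=\psi$. By D, agent $i$ cannot signal to the others. This holds for every $i$, so each outcome depends only on the agent's own setting, and the correlation is again causal.

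The Lugano correlation is deterministic and violates Eq. (4), which proves the second statement. The claim about time reverses follows from Section IV C. The process examined in Ref. [6] is $\mathcal E_3^{\rm rev}$ up to a labeling of basis states. It therefore has no history state, whatever the clocks and normalization operators.

### D. Actions that are undone

The postulates do not require the other clocks to advance monotonically in an agent's perspective. Perfect violations need this freedom.

Call a reading $\mathbf t$ *occupied* if $M_{\mathbf t}\psi\neq0$, and call the set $K(\mathbf t)$ occupied as well. Consider the following additional postulate, for all $U$ and $\psi$.

**F** For every agent $i$ and every occupied $\mathbf t'$ with $t_i'\ge1$, there is an occupied $\mathbf t$ with $t_i=t_i'-1$ and $K(\mathbf t)\subseteq K(\mathbf t')$.

It holds whenever no agent sees a completed action being undone.

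**Result 5.** *Under F, every deterministic correlation is causal, for any $N$.*

Suppose that the agents in a proper subset $I\subset[N]$ have been called, with settings $s_I$. Extend these settings arbitrarily. The set $[N]$ is occupied, so we can choose an inclusion-minimal occupied $K\not\subseteq I$ and an agent $i\in K\setminus I$.

Applying F repeatedly gives an occupied $\mathbf t$ with $t_i=t_i^*-1$ and $K(\mathbf t)\subseteq K\setminus\{i\}$. By minimality, $K(\mathbf t)\subseteq I$. By Section IV B, $U_in^i_{\mathbf t}M_{\mathbf t}$ is a cut at $K(\mathbf t)+i$, and it is nonzero on $\psi$ for every $s_i$. By D, the settings $s_I$ and $s_i$ determine $a_i$. Agent $i$ can therefore be called next, and iterating gives a causal strategy.

## VI. Conclusion

We have characterized the pure processes that admit a history state under the postulates of Ref. [6]. They include every pure QC-QC and exclude the Lugano process in both directions of time. They also include processes that win causal games with certainty, and four is the least number of agents for which this happens. Unitary evolution relative to every clock, with a sharp time of action for every agent, therefore does not imply causal correlations.

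These results concern the postulates and do not provide a laboratory implementation. The election uses two freedoms that the postulates grant: agents may weight the same branches differently, and they may see actions undone. Result 5 shows that removing the second freedom excludes perfect violations.

We have not decided whether probabilistic violations remain possible with three agents, or when all clocks run forward in every perspective. It is also open which realizable processes admit a local constraint operator.

## Appendix: Construction of the history state

Assume C.1 and C.2. Choose cuts $c_K$ with weights $q_K$ and steps $e^{i,\pm}_K$ with weights $y^{i,\pm}_K$, all with target $\mathcal H_S$. Section IV A shows that this is possible.

### 1. The state

Let $T_i=7$ and $t_i^*=4$. Denote by $\mathbf t(K)$ the reading in which the clocks in $K$ show $5$ and the others show $2$. For $i\notin K$, let $\mathbf t(K,i,\tau)$ be the same reading with $t_i$ changed to $\tau\in\{3,4\}$. We call these the *action readings* of $i$. Define

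$$
\begin{aligned}
|\Psi\rangle\rangle={}&\big(|\mathbf 0\rangle+|\mathbf 1\rangle\big)\otimes\psi+\sum_K|\mathbf t(K)\rangle\otimes c_K\psi\\
&+\sum_i\sum_{K\not\ni i}\Big(|\mathbf t(K,i,3)\rangle\otimes e^{i,-}_K\psi+|\mathbf t(K,i,4)\rangle\otimes U_ie^{i,+}_K\psi\Big)\\
&+\big(|\mathbf 6\rangle+|\mathbf 7\rangle\big)\otimes\mathcal G\psi .
\end{aligned}
$$

All these readings are distinct, and S holds. Each $M_{\mathbf t}$ is a cut at $K(\mathbf t)$.

### 2. Normalization

Fix an agent $i$. Set $n^i_{\mathbf t}=1$ if $t_i\notin\{2,5\}$ or if $\mathbf t$ does not occur. Then $J_i(t)$ is an isometry for $t=0,1,6,7$, and by C.2 also for $t=3,4$.

At $t_i=2$ and $t_i=5$, agent $i$ sees the readings $\mathbf t(K)$ and the action readings of the other agents. On the latter, set $n^i_{\mathbf t}=\sqrt\delta\,1$. Let $z^i_K$ be the sum of $M_{\mathbf t}^\dagger M_{\mathbf t}$ over those action readings with $K(\mathbf t)=K$.

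By C.2, $\operatorname{supp}z^i_K\le q_K$. For small $\delta>0$, each $x^i_K-\delta z^i_K$ is therefore positive with support $q_K$. Define

$$
\big(n^i_{\mathbf t(K)}\big)^2=c_K\big(x^i_K-\delta z^i_K\big)c_K^\dagger+1-c_Kc_K^\dagger .
$$

This operator is constant, positive and invertible, and it satisfies

$$
c_K^\dagger \big(n^i_{\mathbf t(K)}\big)^2c_K=x^i_K-\delta z^i_K .
$$

The readings with $K(\mathbf t)=K$ thus contribute $x^i_K$ in total. By C.1, $J_i(2)$ and $J_i(5)$ are isometries, and N holds.

### 3. Time evolution

Two isometries between the same finite-dimensional spaces differ by a unitary. For $t\le3$ the isometries $J_i(t)$ are free of $i$, so the unitaries connecting them can be chosen free of $i$. For $t\ge4$ the same argument applies to $J_i(t)\mathcal G^\dagger$.

It remains to treat the time of action. We have $J_i(3)=E^-$ and $J_i(4)=U_iE^+$, where

$$
E^\pm=\sum_{K\not\ni i}|\mathbf t(K)_{\setminus i}\rangle\otimes e^{i,\pm}_K
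$$

are isometries that are free of $i$. The partial isometry $E^+(E^-)^\dagger$ is free of $i$, and so is

$$
U_iE^+(E^-)^\dagger U_i^\dagger=\big(U_iE^+\mathcal G^\dagger\big)\big(U_iE^-\mathcal G^\dagger\big)^\dagger .
$$

Hence $E^+(E^-)^\dagger$ commutes with every $U_i$ and acts trivially on $\mathcal H_i\otimes\mathcal H_{i'}$. Extend it to a unitary $R_i$ on the complementary factor. Then $J_i(4)=(U_i\otimes R_i)J_i(3)$, which establishes U and completes the proof of Result 1.

For Result 2 and for $\mathcal E_N$ we have $y^{i,+}_K=y^{i,-}_K$, so one can take $E^+=E^-$ and $R_i=1$.
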